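\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{proC}{Proposition C}
\newtheorem*{thmD}{Theorem D}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\e}{\varepsilon}
\newcommand{\f}{\varphi}
\newcommand{\om}{\omega}
\newcommand{\te}{\theta}
\newcommand{\tmin}{\theta_{\min}}
\newcommand{\Ca}{\operatorname{Cap}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}
\setcounter{tocdepth}{1}
\title{Sharp stability of Monge-Amp\`ere energy classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how much energy is lost when a current is moved to another big cohomology class. Under bimeromorphic maps and under sums, the class $\cE^p$ is sent into $\cE^q$ for $q<p/n$, and this range is optimal. When the new class is K\"ahler we give a necessary and sufficient condition on $(p,q)$, in terms of the numerical dimensions of the original class along subvarieties. We also find the corresponding optimal exponent for Monge-Amp\`ere capacities.
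\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}
Let $X$ be a connected compact K\"ahler manifold of dimension $n$ and let $\alpha=\{\te\}$ be a big class. Denote by $V_\te$ the largest non-positive $\te$-psh function. For $p>0$, a positive current $T=\te+dd^c\f$ belongs to the \emph{energy class} $\cE^p(X,\alpha)$ if
$$\int_X\langle T^n\rangle=\vol(\alpha)\qquad\text{and}\qquad\int_X|\f-V_\te|^p\,\langle T^n\rangle<+\infty,$$
see \cite{GZ,BEGZ}. We then also write $\f\in\cE^p(X,\te)$.

Di Nezza \cite{DN} studied the behaviour of these classes under bimeromorphic maps and under sums. She showed that a bimeromorphic map $f$ preserves them under Condition (\texttt{V}), which asks that every positive current in $f_\star\alpha$ come from one in $\alpha$. By \cite{DFT}, this amounts to $\vol(\alpha)=\vol(f_\star\alpha)$. She also showed that the inclusion $\cE^p(X,\alpha)+\cE^p(X,\beta)\subset\cE^p(X,\alpha+\beta)$ holds for K\"ahler classes and fails in general. Finally, let $S\in\beta$ have bounded potentials, and suppose that sums of currents with minimal singularities in $\alpha$ and $\beta$ have minimal singularities. She obtained
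$$T\in\cE^p(X,\alpha)\Longrightarrow T+S\in\cE^q(X,\alpha+\beta)\qquad\text{for }q<\frac{p-n^2+1}{n}.$$
(In the arXiv version, \cite[Proposition C]{DN} is stated without the division by $n$ that its proof requires. Theorem B below shows that the larger range is false when $n\geq2$ and $p>n^2+n$.)

The unweighted problem was then solved by Darvas, Di Nezza and Lu \cite[Theorem 1.3]{DDL1}. Full mass currents in $\alpha$ and $\beta$ add up to full mass currents exactly when the currents with minimal singularities do, and this is always so for nef classes. We know of no later progress on the weighted problem. Our first result removes the hypotheses of \cite{DN} and gives the optimal range.

\begin{thmA}
Let $0<q<p/n$.
\begin{itemize}
\item[1)] Let $f:X\dashrightarrow Y$ be a bimeromorphic map of compact K\"ahler manifolds, and let $\{\te\}$, $\{\eta\}$ be any big classes on $X$, $Y$. For every $\f\in\cE^p(X,\te)$ there is $\psi\in\cE^q(Y,\eta)$ such that, outside a pluripolar set,
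$$\psi-V_\eta\le(\f-V_\te)\circ f^{-1}.$$
\item[2)] Let $T_{\min}$, $S_{\min}$ be currents with minimal singularities in big classes $\alpha$, $\beta$ on $X$. Then
\begin{equation}\tag{$\ast$}\label{star}
\cE^p(X,\alpha)+\cE^p(X,\beta)\subset\cE^q(X,\alpha+\beta)
\end{equation}
if and only if $T_{\min}+S_{\min}\in\cE^q(X,\alpha+\beta)$.
\end{itemize}
For every $n\ge2$ and $p>0$, both statements fail for $q=p/n$.
\end{thmA}

If $\{\eta\}=f_\star\{\te\}$ and Condition (\texttt{V}) holds, the conclusion of 1) says exactly that $f_\star(\te+dd^c\f)$ lies in $\cE^q$. So 1) is the form that bimeromorphic invariance takes when Condition (\texttt{V}) is dropped.

The exponent $p/n$ is the best one valid for all classes. One would rather know the best exponent for given classes. For a nef and big class $\alpha$, let $\nu(\alpha,Z)$ be the numerical dimension of its restriction to an irreducible subvariety $Z$, and set
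$$\kappa(\alpha):=\max_{Z\subsetneq X}\ \frac{n-\nu(\alpha,Z)}{n-\dim Z}\in[1,n].$$
By \cite{DP}, $\kappa(\alpha)=1$ if and only if $\alpha$ is K\"ahler. Our main result settles the problem whenever the sum is a K\"ahler class.

\begin{thmB}
Let $\alpha,\beta$ be big classes, not both K\"ahler, such that $\alpha+\beta$ is K\"ahler, and let $p,q>0$. Then \eqref{star} holds if and only if $\alpha$ and $\beta$ are nef, $T_{\min}+S_{\min}\in\cE^q(X,\alpha+\beta)$, and
$$q<\frac{p}{\max(\kappa(\alpha),\kappa(\beta))}.$$
\end{thmB}

The same argument applies to a non-trivial modification $\pi:X\to Y$ and K\"ahler forms $\om_X\ge\pi^\star\om_Y$. It gives (Theorem \ref{exact})
$$\pi^\star\cE^p(Y,\om_Y)\subset\cE^q(X,\om_X)\iff q<p\cdot\min_{Z\subsetneq X}\frac{\operatorname{codim}Z}{\operatorname{codim}\pi(Z)}.$$
For the blow-up of a submanifold of codimension $k\ge 2$, the range is $q<p/k$.

The condition on $T_{\min}+S_{\min}$ in Theorem B holds when both currents have bounded potentials. In contrast with the unweighted case, it does not follow from nefness.

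\begin{proC}
There is a nef and big class $\alpha$ on a compact K\"ahler threefold such that $T_{\min}+\om\notin\cE^q(X,\alpha+\{\om\})$ for every $q>0$ and every K\"ahler form $\om$.
\end{proC}

Theorem B rests on a comparison of capacities. Such comparisons were proved in \cite[Theorem D]{DN}, \cite[Theorem 2.11]{DDL1} and \cite{Lu}, with exponent $1/n$ at best. Here is a special case of ours (Theorem \ref{compcap}).

\begin{thmD}
Let $\om$ be a K\"ahler form, and let $\alpha=\{\te\}$ be a big class with $V_\te$ bounded. Put $\tmin=\te+dd^cV_\te$. For each $r<1/\kappa(\alpha)$ there is $C>0$ such that
$$\Ca_\om(K)\le C\,\Ca_{\tmin}(K)^{r}$$
for all Borel sets $K\subset X$. This is false for $r>1/\kappa(\alpha)$.
\end{thmD}

The idea is to follow the capacity of $K$ along the classes $\alpha+s\{\om\}$ as $s$ decreases. At the scales $s$ where $K$ is close to a subvariety $Z$, and to no smaller one in a suitable finite family, this capacity decays at most like $s^{\dim Z-\nu(\alpha,Z)}$. At the same scales, being close to $Z$ costs a factor $s^{n-\dim Z}$ in $\Ca_\om(K)$.

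Two questions are left open: the best exponent for a given pair whose sum is not K\"ahler, and the endpoint $r=1/\kappa(\alpha)$ in Theorem D.

The paper is organized as follows. Section \ref{prel} describes the energy classes through rescaled capacities. Theorem A is proved in Section \ref{univ}, apart from its optimality. In Section \ref{pos} we construct partially positive potentials near a subvariety, and in Section \ref{capac} we use them to compare capacities. Section \ref{stab} contains the proofs of Theorem B, of the optimality in Theorem A, and of Proposition C.

\section{Preliminaries}\label{prel}
We fix a K\"ahler form $\om$ and use $dd^c=\frac i\pi\partial\bar\partial$. All products of currents are non-pluripolar products, and we omit the brackets. They are multilinear and local in the plurifine topology \cite[Proposition 1.4]{BEGZ}. We write q.e.\ for ``outside a pluripolar set'', and $\tmin=\te+dd^cV_\te$.

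Let $\{\te\}$ be big. We use three known facts.
\begin{itemize}
\item[(P1)] Let $F$ be quasi-continuous, and suppose that the envelope $P_\te(F)$ of the $\te$-psh functions below $F$ is $\te$-psh. Then $P_\te(F)\le F$ q.e., and the Monge-Amp\`ere measure of $P_\te(F)$ is carried by $\{P_\te(F)=F\}$ \cite[Chapter 2]{DDL3}.
\item[(P2)] $\tmin^n\le{\bf 1}_{\{V_\te=0\}}\te^n$ \cite[Theorem 2.6]{DDL1}.
\item[(P3)] Every non-pluripolar measure of mass $\vol(\{\te\})$ equals $(\te+dd^cv)^n$ for some $\te$-psh function $v$ \cite[Theorem A]{BEGZ}.
\end{itemize}

\subsection{Rescaled capacities}
Let $\Theta=\te+dd^c\phi$ be a positive current in a big class. As in \cite{DN}, we call $u$ \emph{$\Theta$-psh} if $\phi+u$ is $\te$-psh, and we put $\Theta_u=\Theta+dd^cu$. For bounded $u$ one has $\int\Theta_u^n=\int\Theta^n$ \cite{WN}. Hence bounded $\Theta$-psh functions satisfy the comparison principle $\int_{\{u<v\}}\Theta_v^n\le\int_{\{u<v\}}\Theta_u^n$. For $t>0$ and a Borel set $K$, put
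$$\Ca^t_\Theta(K):=\sup\left\{\int_K\Theta_u^n\ :\ u\ \Theta\text{-psh},\ -t\le u\le0\right\}.$$
For $t=1$ this is the usual capacity. It is subadditive, inner regular, continuous along increasing sequences of sets, and non-decreasing in $\Theta$. For $\lambda\ge1$,
\begin{equation}\label{scale}
\Ca^t_\Theta\le\Ca^{\lambda t}_\Theta\le\lambda^n\Ca^t_\Theta,\qquad\Ca^t_{\lambda\Theta}=\lambda^n\Ca^{t/\lambda}_\Theta\le\lambda^n\Ca^t_\Theta.
\end{equation}
If $u\le0$ is $\Theta$-psh and $u>-t$ on $K$, then $\int_K\Theta^n_u\le\Ca^t_\Theta(K)$ by plurifine locality.

For a $\Theta$-psh function $u\le0$ we set
$$m_u(t):=\int_X\Theta^n-\int_{\{u>-t\}}\Theta_u^n=\int_{\{u\le-t\}}\Theta^n_{\max(u,-t)}.$$
The next lemma is a global version of a description of the local energy classes in \cite{BGZ}.

\begin{lem}\label{char}
We have
$$2^{-n}m_u(2t)\le\Ca^t_\Theta(u<-t)\le4^nm_u(t/2).$$
Consequently a $\te$-psh function $\f\le0$ lies in $\cE^p(X,\te)$ if and only if
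$$\sum_{k\ge0}2^{kp}\Ca^{2^k}_{\tmin}(\f-V_\te<-2^k)<+\infty.$$
\end{lem}

\begin{proof}
The first inequality follows from \eqref{scale}. For the second, let $-t\le v\le0$ be $\Theta$-psh, and put $u_t=\max(u,-t)$ and $v'=v/4-t/2$. Then $\{u<-t\}\subset\{u_t<v'\}\subset\{u<-t/2\}$. By the comparison principle,
$$4^{-n}\int_{\{u<-t\}}\Theta_v^n\le\int_{\{u_t<v'\}}\Theta^n_{v'}\le\int_{\{u\le-t/2\}}\Theta^n_{u_t}=m_u(t/2).$$
Finally, for $\Theta=\tmin$, the function $\f$ is in $\cE^p$ exactly when $\int_1^\infty t^{p-1}m_{\f-V_\te}(t)\,dt$ is finite.
\end{proof}

In particular a function lying above an element of $\cE^p$ is in $\cE^p$. Moreover, the condition $\f\in\cE^p(X,\om)$ does not depend on the K\"ahler form $\om$ for which $\f$ is $\om$-psh.

\begin{lem}\label{cln}
There is $C>0$ such that for all $\te$-psh $\chi\le0$ and all $t,M>0$,
$$\Ca^t_{\tmin}(\chi-V_\te\le-M)\le C\,\frac{t+\|\chi\|_{L^1}}{M}.$$
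\end{lem}

\begin{proof}
We may assume $\lambda:=2t/M\le1$. Apply Lemma \ref{char} to $u=\lambda(\chi-V_\te)$. Since $(\tmin+dd^cu)^n\ge(1-\lambda)^n\tmin^n$, we have
$$m_u(t/2)\le n\lambda\vol(\{\te\})+\int_{\{\chi\le-M/4\}}\tmin^n.$$
By (P2), the last term is at most $C\|\chi\|_{L^1}/M$.
\end{proof}

\subsection{Envelopes}
\begin{lem}\label{env}
Let $F\le0$ be quasi-continuous, with
$$\sum_{k\ge0}2^{kp}\Ca^{2^k}_{\tmin}(F<-2^k)<+\infty.$$
Then there is $\f\in\cE^p(X,\te)$ with $\f\le V_\te+F$ q.e.
\end{lem}

\begin{proof}
Put $\Theta=\tmin$ and $u_j=P_\te(V_\te+\max(F,-j))-V_\te$. These functions are bounded and decrease with $j$. By (P1), $\Theta_{u_j}^n$ gives the set $\{-2^{k+1}\le u_j<-2^k\}$ mass at most $\Ca_\Theta^{2^{k+2}}(F<-2^k)$. So $\int|u_j|^p\Theta^n_{u_j}$ is bounded. By Lemma \ref{char}, so is $\sum_k2^{kp}\Ca_\Theta^{2^k}(u_j<-2^k)$.

Since $\Ca^t_\Theta(X)=\vol(\{\te\})$, it follows that $\sup_X(V_\te+u_j)$ is bounded below. Hence $\f=\lim(V_\te+u_j)$ is $\te$-psh. Monotone convergence and Lemma \ref{char} give $\f\in\cE^p(X,\te)$.
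\end{proof}

\begin{lem}\label{extr}
Let $K$ be compact and $t,\e>0$. There is a $\Theta$-psh function $-t\le u\le0$, equal to $-t$ q.e.\ on $K$, with $m_u(t/4)\le\Ca^t_\Theta(K)+\e$.
\end{lem}

\begin{proof}
Take a decreasing sequence of continuous functions $0\le\chi_j\le1$, equal to $1$ on $K$, whose supports shrink to $K$. Put $u_j=P_\te(\phi-t\chi_j)-\phi$. By (P1), $m_{u_j}(t/4)\le\Theta^n_{u_j}(\supp\chi_j)$. The $u_j$ increase almost everywhere to a $\Theta$-psh function $-t\le u_\infty\le0$. The total masses are constant, so $\Theta^n_{u_j}\to\Theta^n_{u_\infty}$ weakly \cite[Theorem 2.3]{DDL2}. Thus
$$\limsup_j m_{u_j}(t/4)\le\Theta^n_{u_\infty}(K)\le\Ca^t_\Theta(K),$$
and $u=u_j$ works for large $j$.
\end{proof}

\subsection{Subvarieties}\label{subv}
For an analytic set $Z\subset X$ put
$$\tau_Z=1+\log\big(\operatorname{diam}X/\dist(\cdot,Z)\big),$$
with $\tau_X=+\infty$ and $\tau_\emptyset=0$.

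If $\emptyset\ne Z\subsetneq X$, Hironaka's theorem gives a modification $\pi:\tilde X\to X$, an effective $\R$-divisor $E$ with support $\pi^{-1}(Z)$, a K\"ahler form $\tilde\om$ on $\tilde X$, and an $\om$-psh function $\psi_Z\le-1$, such that
\begin{equation}\label{psiZ}
\pi^\star(\om+dd^c\psi_Z)=\tilde\om+[E].
\end{equation}
By the {\L}ojasiewicz inequality, $C^{-1}\tau_Z\le-\psi_Z\le C\tau_Z$.

Let $\alpha$ be nef and $Z$ irreducible of dimension $d$. The \emph{numerical dimension} $\nu=\nu(\alpha,Z)$ is the largest integer such that $\alpha^\nu\ne0$ on a resolution $\tilde Z$ of $Z$. Equivalently, it is the largest integer such that $\alpha^\nu\cdot\beta^{d-\nu}>0$ for a K\"ahler class $\beta$ on $\tilde Z$.

The class $\alpha^{\nu+1}$ vanishes on every compact K\"ahler manifold $F$ that maps into $Z$. Indeed, $F$ is dominated by a compact K\"ahler manifold mapping to $\tilde Z$, and pull-back by a surjection of compact K\"ahler manifolds is injective in cohomology.

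\section{Bimeromorphic images and sums}\label{univ}
For $t=1$ the following comparison is due to \cite{DN,DDL1}. What matters for us is that the constant does not depend on $t$.

\begin{pro}\label{gen}
Let $\{\te\},\{\eta\}$ be big classes on $X$. There is $C>0$ such that for all $t\ge1$ and all Borel sets $K$,
$$\Ca^t_{\eta_{\min}}(K)\le C\,\Ca^t_{\tmin}(K)^{1/n}.$$
\end{pro}

\begin{proof}
Write $V=\vol(\{\te\})$ and $c=\Ca^t_{\tmin}(K)$. We may assume $2c\le V$. Let $-t\le u\le0$ be $\eta_{\min}$-psh, and suppose that $\mu={\bf 1}_K(\eta_{\min}+dd^cu)^n$ is not zero. By (P3) there is $v$ with $\sup v=0$ and $(\te+dd^cv)^n=V\mu/\mu(X)$.

Let $M\ge t$ satisfy $(M/t)^nc\le V/2$. By \eqref{scale}, $(\te+dd^cv)^n$ gives mass at most $V/2$ to $\{v>V_\te-M\}$. Therefore $\mu(X)\le2\mu(v\le V_\te-M)$.

Fix $\e>0$ with $\{\eta-\e\te\}$ big. The function $\chi=\e v+V_{\eta-\e\te}$ is $\eta$-psh, its $L^1$ norm is bounded by a fixed constant, and $\chi\le V_\eta+\e(v-V_\te)$. Lemma \ref{cln} gives
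$$\mu(X)\le2\Ca^t_{\eta_{\min}}(\chi-V_\eta\le-\e M)\le Ct/M.$$
Take $M=t(V/2c)^{1/n}$, or let $M\to\infty$ if $c=0$.
\end{proof}

\begin{proof}[Proof of 1) and 2) in Theorem A]
1) We may assume $\f\le0$. The function $F=(\f-V_\te)\circ f^{-1}$ is a difference of potentials of $f_\star(\te+dd^c\f)$ and $f_\star\tmin$, so it is quasi-continuous. Pull-back by a modification is a bijection on positive currents in a given class, so it preserves the capacities. Apply Proposition \ref{gen} on a resolution of the graph of $f$. With Lemma \ref{char} this gives
$$\Ca^t_{\eta_{\min}}(F<-t)\le C\,\Ca^t_{\tmin}(\f-V_\te<-t)^{1/n}\le C't^{-p/n}.$$
Since $q<p/n$, Lemma \ref{env} applies with exponent $q$.

2) The condition is necessary because $T_{\min}$ and $S_{\min}$ lie in $\cE^p$. Conversely, let $\te_1\in\alpha$, $\te_2\in\beta$ and $\te=\te_1+\te_2$, and take non-positive $\f_i\in\cE^p(X,\te_i)$. The set $\{\f_1+\f_2-V_\te<-4t\}$ is covered q.e.\ by
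$$\{\f_1-V_{\te_1}<-t\},\qquad\{\f_2-V_{\te_2}<-t\},\qquad\{V_{\te_1}+V_{\te_2}-V_\te<-t\}.$$
By Proposition \ref{gen}, the first two sets have $\Ca^t_{\tmin}$-capacity $O(t^{-p/n})$. The third is controlled by the hypothesis. We conclude by \eqref{scale} and Lemma \ref{char}.
\end{proof}

\section{Partial positivity of nef classes}\label{pos}
We write $\lambda_1\le\lambda_2\le\cdots$ for the eigenvalues of a real $(1,1)$-form with respect to a K\"ahler form. Inequalities between $(m,m)$-currents are tested on strongly positive forms. A condition on $\lambda_m$, or in bidegree $(m,m)$, is void when $m$ exceeds the dimension.

\subsection{Currents with large eigenvalues}
The next proof combines Lamari's duality argument \cite{La} with the Calabi-Yau theorem, as Chiose \cite{Chi} and Popovici \cite{Po} did to construct K\"ahler currents.

\begin{lem}\label{dual}
Let $(S,\om)$ be a compact K\"ahler manifold of dimension $d$. Let $\alpha=\{\te\}$ be a nef class of numerical dimension $\nu\ge1$, and put $m=d-\nu+1$. Given $M>0$, for all large $N$ there is a positive current $R\in N\alpha+\{\om\}$ with $R\wedge\om^{m-1}\ge M\om^m$.
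\end{lem}

\begin{proof}
Put $\gamma=N\te+\om$. Consider the Fr\'echet space of pairs $(P,Q)$ of smooth real forms of bidegrees $(d-1,d-1)$ and $(d-m,d-m)$. On it define
$$\Phi=P+Q\wedge\om^{m-1},\qquad I(P,Q)=\int\gamma\wedge\Phi-M\int Q\wedge\om^m.$$
Let $\mathcal C$ be the open convex cone of pairs lying everywhere in the interior of the strongly positive cones. Let $H$ be the subspace $\{dd^c\Phi=0\}$. Both contain $(\om^{d-1},\om^{d-m})$.

We claim that $I\ge0$ on $\mathcal C\cap H$ for large $N$. We may assume that $\mu=Q\wedge\om^m$ has mass $1$. The class $\{\gamma\}$ is K\"ahler, so by Yau's theorem it contains a K\"ahler form $\tilde\gamma$ with $\tilde\gamma^d=\{\gamma\}^d\mu$. Its eigenvalues satisfy
$$\int\lambda_m^{-m}\,d\mu\le\int\frac{d\mu}{\lambda_1\cdots\lambda_m}\le\binom dm\frac{\{\gamma\}^{\nu-1}\{\om\}^m}{\{\gamma\}^d}\le\frac CN,$$
where $C$ does not depend on $(P,Q)$ or $N$. By Jensen's inequality, $\int\lambda_m\,d\mu\ge(N/C)^{1/m}$. Since $dd^c\Phi=0$ and $\tilde\gamma\wedge\om^{m-1}\ge\frac{\lambda_m}m\om^m$, we get
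$$\int\gamma\wedge\Phi=\int\tilde\gamma\wedge\Phi\ge\frac1m\int\lambda_m\,d\mu\ge\frac1m(N/C)^{1/m}.$$
This proves the claim.

By the Hahn-Banach theorem, $I|_H$ extends to a continuous linear form $\tilde I$ which is non-negative on $\mathcal C$. The map $(P,Q)\mapsto dd^c\Phi$ has kernel $H$. Its range is closed, since it consists of all top degree forms with zero integral. Hence $\tilde I-I=\langle\rho,dd^c\Phi\rangle$ for some distribution $\rho$. Taking first $Q=0$ and then $P=0$ shows that $R=\gamma+dd^c\rho$ has the required properties.
\end{proof}

\subsection{Regularization and extension}
We now smooth such a current and extend it to a thin tube. The patching of local convolutions follows B{\l}ocki and Ko{\l}odziej \cite{BK}. It was used by Chen \cite{Ch} to preserve convex conditions on eigenvalues.

\begin{lem}\label{reg}
Let $S$ be a connected compact submanifold of dimension $d$ in a compact K\"ahler manifold $(Y,\om)$ of dimension $n$, and let $1\le m\le d+1$. There are $c_n>0$, depending only on $n$, and $\e_0>0$, depending only on $(Y,S,\om)$, with the following property.

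Let $\gamma$ be a smooth closed real $(1,1)$-form on $Y$ and let $M>0$. Let $\rho\le0$ be $\gamma|_S$-psh, with $(\gamma+dd^c\rho)\wedge\om^{m-1}\ge M\om^m$ on $S$. On the tube $\mathcal T_\ell=\{\dist(\cdot,S)<e^{-\ell}\}$ put
$$\hat\rho(x)=\sup\{\rho(y):y\in S,\ \dist(x,y)\le3e^{-\ell}\}.$$
Then for all large $\ell$ there is an upper semicontinuous function $r\le1$ on $\mathcal T_\ell$ such that:
\begin{itemize}
\item[(i)] $r\ge\hat\rho-1$ on $\{\hat\rho>-\e_0\ell\}$;
\item[(ii)] the set $\{r>-\e_0\ell\}$ is open, and on it $r$ is smooth and $\gamma+\om+dd^cr$ is semipositive with $\lambda_m\ge c_nM$.
\end{itemize}
\end{lem}

\begin{proof}
Choose finitely many charts $\{|z|<4R\}$ of $Y$, with $z=(z',z'')$ and $S=\{z''=0\}$, such that the balls $\{|z|<R\}$ cover $S$. We arrange that $\om_0=dd^c|z|^2$ lies between $\om/2$ and $2\om$. In the $i$-th chart write $\gamma=dd^cg_i$ and $\phi_i(z')=(\rho+g_i)(z',0)$.

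Put $\delta=e^{-\ell}$. Let $\phi_{i,\delta}$ be the convolution of $\phi_i$ with a smooth radial probability kernel supported in $\delta\le|z'|\le2\delta$; if $d=0$, let $\phi_{i,\delta}=\phi_i$. Set
$$r_i(z)=\phi_{i,\delta}(z')+M|z''|^2-g_i(z),\qquad\Gamma_i=\gamma+dd^cr_i\ge0.$$
On $S$ we have $dd^c\phi_i\wedge\om_0^{m-1}\ge2^{1-2m}M\om_0^m$, and convolution preserves this inequality. The directions $z''$ contribute eigenvalues equal to $M$. Hence $\lambda_m(\Gamma_i)\ge cM$, with $c>0$ depending only on $n$.

We next compare $r_i$ with $\hat\rho$ at a point $x=(z',z'')\in\mathcal T_\ell$ with $|z|\le2R$. Let $\phi^*(s)$ be the supremum of $\phi_i$ on the ball $B(z',s)$, and put $o=\phi^*(5\delta)-\phi^*(\delta/2)$. By Harnack's inequality, the mean of $\phi_i$ on $\partial B(z',\delta)$ is at least $\phi^*(\delta)-Co$. So, up to errors $O(\delta)$, both $(r_i+g_i)(x)$ and $(\hat\rho+g_i)(x)$ lie in
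$$[\phi^*(5\delta)-Co,\ \phi^*(5\delta)].$$
Since $\phi^*$ is convex in $\log s$, we have $o\le C(\phi^*(R)-\phi^*(5\delta))/\ell$. Also $\phi^*(R)\le\sup g_i$. Therefore, for large $\ell$,
\begin{equation}\label{close}
\max(r_i(x),\hat\rho(x))>-2\e_0\ell\ \Longrightarrow\ |r_i(x)-\hat\rho(x)|\le\eta:=C_1\e_0,
\end{equation}
where $C_1$ depends only on the charts.

Take smooth functions $0\le\chi_i\le1$, equal to $0$ on $\{|z|\le R\}$ and to $1$ near $\{|z|=2R\}$. Fix $\e_0$ so small that $\eta\le1/2$ and $5\eta\,dd^c\chi_i\le\om$. Let $r(x)$ be the regularized maximum with parameter $\eta$ \cite[Lemma I.5.18]{De2} of the numbers $(r_i-5\eta\chi_i)(x)$, taken over the charts in which $|z(x)|\le2R$. This function is upper semicontinuous.

Suppose that $r(x)$ or $\hat\rho(x)$ exceeds $-\e_0\ell$. By \eqref{close}, all the $r_i(x)$ are within $\eta$ of $\hat\rho(x)$, so $|r(x)-\hat\rho(x)|\le2\eta$. This gives (i) and $r\le1$. A term with $|z(x)|=2R$ lies at least $3\eta$ below the maximum, so it does not affect $r$ near $x$. Thus $r$ is smooth near $x$, and $\gamma+\om+dd^cr$ dominates a convex combination of the $\Gamma_i$. Since $\lambda_1+\dots+\lambda_m$ is concave and monotone, (ii) follows.
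\end{proof}

\subsection{Barriers}
\begin{pro}\label{barrier}
Let $\alpha=\{\te\}$ be nef, let $Z\subset X$ be irreducible (possibly $Z=X$), and let $A\ge1$. Put $h=\dim Z-\nu(\alpha,Z)$. There are an analytic set $Z'\subsetneq Z$ and constants $B\ge N\ge1$ with the following property. For every $L\ge B$ there are continuous $(N\te+3\om)$-psh functions $w\ge w'$, with $|w|,|w'|\le3L$, such that:
\begin{itemize}
\item[(i)] $w-w'\ge L$ on $\{\tau_Z\ge BL,\ \tau_{Z'}\le L/B\}$;
\item[(ii)] on $\{w>w'\}$ the form $N\te+3\om+dd^cw$ is smooth, with $\lambda_1\ge1$ and $\lambda_{h+1}\ge A$.
\end{itemize}
\end{pro}

\begin{proof}
Let $\pi:\tilde X\to X$ be an embedded resolution of $Z$ with centers over $Z_{\rm sing}$. Denote by $E$ its exceptional locus and by $\tilde Z$ the strict transform of $Z$, so that $\pi^{-1}(Z)=\tilde Z\cup E$. We identify $\tilde X\setminus E$ with its image. There are a K\"ahler form $\tilde\om\ge\frac12\pi^\star\om$ and a function $\psi\le0$, with logarithmic poles along $E$, such that $\tilde\om=\om+dd^c\psi$ off $E$.

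Put $d=\dim Z$, $m=h+1$ and $M=2A/c_n$. By Lemma \ref{dual} on $\tilde Z$, there are $N\ge1$ and $\rho\le0$ satisfying the hypothesis of Lemma \ref{reg} for $(\tilde X,\tilde Z,\tilde\om)$ and $\gamma=N\pi^\star\te+\tilde\om$. If $\nu(\alpha,Z)=0$, the eigenvalue condition is void and any $\gamma|_{\tilde Z}$-psh $\rho\le0$ will do.

Fix $k\ge1+24d/\e_0$. Let $\mathcal I$ be the sheaf of holomorphic germs $F$ on $\tilde Z$ with $|F|^2e^{-k\rho}$ locally integrable. It is coherent by Nadel's theorem, and it is non-zero. Let $Z'$ be the union of $Z_{\rm sing}$ and the image of the zero set of $\mathcal I$.

For large $L$, apply Lemma \ref{reg} with $\ell=3L/\e_0$, and put
$$\xi=r+2\psi\le1\qquad\text{on}\quad\mathcal U=\{r>-3L\}\setminus E.$$
On $\mathcal U$ the form $N\te+3\om+dd^c\xi$ has $\lambda_1\ge1$ and $\lambda_{h+1}\ge A$ with respect to $\om$.

Choose a smooth $g$ such that $N\te+3\om+dd^cg$ is K\"ahler. Assume $L\ge4$ and $|g|\le L/4$. Set
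$$w'=g+\max(-2L,\ L+\psi_Z/B_1),$$
or $w'=g-2L$ if $Z=X$. For $B_1$ large this function is $(N\te+3\om)$-psh.

We claim that $\{x\in\mathcal U:\xi\ge w'\}$ is compact if $B_1$ is large enough, independently of $L$. On this set we have $r\ge-9L/4$, $\psi\ge-2L$ and $\psi_Z\le-B_1L/2$. So its points are at distance at least $e^{-CL}$ from $E$. By the {\L}ojasiewicz inequality, they are at distance at most $Ce^{-B_1L/C}$ from $\tilde Z\cup E$. For $B_1$ large they are thus within $e^{-\ell}/2$ of $\tilde Z$. The claim follows since $r$ is upper semicontinuous.

Hence the function $w$, equal to $\max(w',\xi)$ on $\mathcal U$ and to $w'$ elsewhere, is continuous and $(N\te+3\om)$-psh. It satisfies (ii) and $|w|\le3L$.

It remains to prove (i). Let $\tau_Z(x)\ge BL$ and $\tau_{Z'}(x)\le L/B$, where $B$ is large and $L\ge B$. Then $w'(x)\le-7L/4$. In $\tilde X$, the point $x$ is at distance at least $e^{-L/B}/C$ from $\pi^{-1}(Z')\supset E$, and at most $Ce^{-BL/C}$ from $\tilde Z\cup E$. Hence $x\in\mathcal T_\ell$ and $\psi(x)\ge-C(1+L/B)$.

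Let $y\in\tilde Z$ be a point nearest to $x$. As in Demailly's approximation theorem \cite{De1}, apply the mean value inequality to finitely many fixed local generators $F_j$ of $\mathcal I$, on a ball of radius comparable to $e^{-\ell}$ about $y$. This gives
$$\max_j|F_j(y)|^2\le Ce^{2d\ell+k\hat\rho(x)}.$$
By the {\L}ojasiewicz inequality, the left side is at least $e^{-C(1+L/B)}$. Since $2d\ell/k\le L/4$, we get $\hat\rho(x)\ge-L/4-C(1+L/B)$. For $B$ large it follows that $x\in\mathcal U$ and $\xi(x)\ge-3L/4$. This proves (i).
\end{proof}

The conclusion remains true if $B$ or $Z'$ is enlarged.

\section{Comparison of capacities}\label{capac}
\subsection{One change of scale}
The function $U$ below compensates for the unboundedness of $V_\te$. Envelopes of multiples of a potential are used in a similar way in \cite{Lu}. The essential point is that the constant $C_0$ does not depend on $A$.

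\begin{lem}\label{step}
Keep the notation of Proposition \ref{barrier}. Let $U\le NV_\te$ be $\om$-psh, let $t\ge1$ and $0<s\le1/B$, and put $L=t/s$. For every Borel set
$$K\subset\{U\ge-t,\ \tau_Z\ge BL,\ \tau_{Z'}\le L/B\}$$
we have
$$\Ca^t_{\tmin+As\om}(K)\le C_0\,A^h\,\Ca^t_{\tmin+s\om}(K),$$
where $C_0\geq 1$ depends only on $n$.
\end{lem}

\begin{proof}
We may assume that $K$ is compact. Put $\Theta=\tmin+4s\om$ and $\om'=As\om$. Define
$$W_0=s(w+U-NV_\te),\qquad W_0'=s(w'+U-NV_\te).$$
Then
$$\Theta+dd^cW_0=(1-Ns)\tmin+s(\om+dd^cU)+s(N\te+3\om+dd^cw),$$
and similarly for $W_0'$. So both functions are $\Theta$-psh. They are at most $3t$ everywhere and at least $-4t$ on $K$. Set
$$W=\max(W_0,-4t),\qquad W'=\max(W_0',-4t,W-t).$$
Then $|W|,|W'|\le4t$ and $0\le W-W'\le t$, with $W-W'=t$ q.e.\ on $K$.

On the plurifine open set $\{W>W'\}$ we have $W=W_0$ and $w>w'$. There the smooth form $s(N\te+3\om+dd^cw)$ has, with respect to $\om'$, all eigenvalues at least $1/A$ and at most $h$ eigenvalues less than $1$. Hence, for every closed positive $(1,1)$-current $\Sigma$ and $0\le j\le n$,
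\begin{equation}\label{gain}
\om'^j\wedge\Sigma^{n-j}\le A^h\,\Theta_W^j\wedge\Sigma^{n-j}\qquad\text{on }\{W>W'\}.
\end{equation}

Let $u$ be given by Lemma \ref{extr}, and let $-t\le v\le0$ be $(\Theta+\om')$-psh. The bounded functions $u+W'$ and $W+v/4-3t/2$ are $(2\Theta+\om')$-psh. The set
$$G=\{u+W'<W+v/4-3t/2\}$$
contains $K$ q.e., and it is contained in $\{u<-t/2\}\cap\{W>W'\}$. By the comparison principle and \eqref{gain},
\begin{align*}
4^{-n}\int_K(\Theta+\om'+dd^cv)^n&\le\int_G(\Theta_u+\Theta_{W'}+\om')^n\\
&\le A^h\int_{\{u<-t/2\}}(\Theta_u+\Theta_{W'}+\Theta_W)^n.
\end{align*}
The function $(u+W+W')/3$ has oscillation at most $6t$. So by \eqref{scale} and Lemma \ref{char}, the last integral is at most
$$36^n\Ca^{t/2}_\Theta(u<-t/2)\le144^n\,m_u(t/4)\le144^n\big(\Ca^t_\Theta(K)+\e\big).$$
Let $\e\to0$. The lemma follows since $\tmin+As\om\le\Theta+\om'$ and $\Theta\le4(\tmin+s\om)$.
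\end{proof}

\subsection{The main estimate}
\begin{thm}\label{compcap}
Let $\alpha=\{\te\}$ be nef and big, let $\kappa=\kappa(\alpha)$, and let $0<\e<1$. There are $N,C\ge1$ such that for every $\om$-psh function $U\le NV_\te$, every $t\ge1$ and every Borel set $K\subset\{U\ge-t\}$,
$$\Ca^t_\om(K)^\kappa\le C\,\Ca^t_{\tmin}(K)^{1-\e}.$$
\end{thm}

\begin{proof}
\emph{Step 1: a finite family of subvarieties.} Fix $A\ge2$ with $C_0^n\le A^{\e/2}$. For irreducible $Z$, let $Z'$ be the union of the two sets given by Proposition \ref{barrier} for the class $\alpha$ and for the zero class. For the zero class, $\te=0$ and $h=\dim Z$.

Let $\cZ$ be the smallest family that contains $X$ and, together with each $Z$, contains the irreducible components of $Z'$. It is finite because dimensions drop. Let $N$ be the largest of the corresponding constants $N$. Choose an integer $b\ge1$ such that $B=A^b$ works for all $Z\in\cZ$ and both classes. From now on, constants $C$ do not depend on $U$, $t$, $K$ or the parameter $\sigma$ below.

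\emph{Step 2: descent to a small scale.} We claim that for $0<\sigma\le1$,
\begin{equation}\label{descent}
\Ca^t_\om(K)^\kappa\le C\sigma^{-\e}\Ca^t_{\tmin+\sigma\om}(K).
\end{equation}
Let $k_0\ge0$ be the least integer with $A^{-k_0}\le\sigma$. For $Z\in\cZ$, let $j_Z(x)$ be the integer part of $\log_A(\tau_Z(x)/t)$, truncated to the interval $[0,k_0+b]$. Split $K$ into at most $(k_0+b+1)^{\#\cZ}$ Borel sets on which all the $j_Z$ are constant. Let $K'$ be one of them.

Call $k\in\{1,\dots,k_0\}$ \emph{regular} if $k>b$ and each $Z\in\cZ$ satisfies either $j_Z\ge k+b$ or $j_Z\le k-b-1$. At most $b+2b\,\#\cZ$ values of $k$ are not regular. For regular $k$, choose $Z_k\in\cZ$ of least dimension with $j_{Z_k}\ge k+b$. This is possible because $j_X=k_0+b$. With $s=A^{-k}$ and $L=t/s$ we then have
$$K'\subset\{\tau_{Z_k}\ge BL,\ \tau_{Z_k'}\le L/B\}.$$
Put $d_k=\dim Z_k$ and $h_k=d_k-\nu(\alpha,Z_k)$.

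We now pass from $s=1$ to $s=A^{-k_0}$. At regular $k$ we use Lemma \ref{step}. At the other values we use \eqref{scale}, which costs a factor $A^n$ each time. Summing over regular $k$ in the exponent, we get
$$\Ca^t_\om(K')\le\Ca^t_{\tmin+\om}(K')\le C\,C_0^{k_0}A^{\sum h_k}\Ca^t_{\tmin+\sigma\om}(K').$$
The same argument for the zero class, with $U=0$, gives
$$\Ca^t_\om(K')\le C\,C_0^{k_0}A^{\sum d_k}\Ca^t_{A^{-k_0}\om}(X)\le C\,C_0^{k_0}A^{-\sum(n-d_k)}.$$
By the definition of $\kappa$ we have $h_k\le(\kappa-1)(n-d_k)$. For $Z_k=X$ both sides vanish, because $\alpha$ is big. Multiply the first estimate by the $(\kappa-1)$-th power of the second:
$$\Ca^t_\om(K')^\kappa\le C\,C_0^{nk_0}\Ca^t_{\tmin+\sigma\om}(K')\le C\sigma^{-\e/2}\Ca^t_{\tmin+\sigma\om}(K).$$
The number of pieces $K'$ is bounded by a power of $2+|\log\sigma|$. So \eqref{descent} follows by subadditivity.

\emph{Step 3: removing $\sigma\om$.} We claim that
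\begin{equation}\label{last}
\Ca^t_{\tmin+\sigma\om}(K)\le C\big(\Ca^t_{\tmin}(K)+\sigma\big).
\end{equation}
Fix $\psi_0\le0$ and $c>0$ with $\te+dd^c\psi_0\ge c\,\om$, and put $\lambda=\sigma/c$. Let $v$ be $(\te+\sigma\om)$-psh with $V_\te-t\le v\le V_\te$, and let $\mu=(\te+\sigma\om+dd^cv)^n$.

The function $v'=(v+\lambda\psi_0)/(1+\lambda)$ is $\te$-psh and non-positive, so $v'\le V_\te$. Moreover $\mu\le(1+\lambda)^n(\te+dd^cv')^n$. On $\{\lambda\psi_0>-t\}$ we have $v'>V_\te-2t$. Hence
$$\mu(K\cap\{\lambda\psi_0>-t\})\le C\,\Ca^t_{\tmin}(K).$$
On $K$ we have $V_\te\ge U\ge-t$, so $v\ge-2t$ there. Since $v$ is $C\om$-psh, Lemma \ref{cln} gives
$$\mu(K\cap\{\lambda\psi_0\le-t\})\le C\,\Ca^t_\om(\psi_0\le-t/\lambda)\le C\sigma.$$
This proves \eqref{last}.

Finally combine \eqref{descent} and \eqref{last} with $\sigma=\Ca^t_{\tmin}(K)/\vol(\alpha)$. If this capacity vanishes, let $\sigma\to0$ instead.
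\end{proof}

\subsection{Capacities of tubes}
\begin{lem}\label{tube}
Let $\alpha=\{\te\}$ be nef and big, and let $Z\subsetneq X$ be irreducible. Put $a=n-\dim Z$ and $b=n-\nu(\alpha,Z)$. There is $C>0$ such that for $1\le t\le L$,
\begin{gather*}
\Ca^t_\om(\psi_Z\le-L)\ge C^{-1}(t/L)^a,\\
\Ca^t_{\tmin}\big(\{\psi_Z\le-L\}\cap\{V_\te\ge-t\}\big)\le C(t/L)^b.
\end{gather*}
\end{lem}

\begin{proof}
We use \eqref{psiZ} and omit $\pi^\star$. Put $s=t/L$ and $\om_s=(1-s)\om+s\tilde\om$. The Monge-Amp\`ere measure of $\max(s\psi_Z,-t)$ gives $\{\psi_Z\le-L\}$ mass at least
$$\{\om\}^n-\{\om_s\}^n=sE\cdot\sum_{j=0}^{n-1}\{\om\}^j\{\om_s\}^{n-1-j}\ge s^aE\cdot\{\om\}^{n-a}\{\tilde\om\}^{a-1}.$$
The last intersection number is positive, since some component of $E$ dominates $Z$. This is the first estimate.

For the second, put $s=3t/L$. We may assume $s\le1$. Let $\te'=\te+s\om$ and $\zeta=\te+s\tilde\om$. Both forms represent K\"ahler classes, on $X$ and on $\tilde X$ respectively. The function $u=V_\zeta+s\psi_Z$ descends to a $\te'$-psh function on $X$. By (P2), its Monge-Amp\`ere measure is at most $C\tilde\om^n$ and is carried by $\{u=s\psi_Z\}$. Its total mass is $\{\zeta\}^n$. Therefore, with respect to $\te'_{\min}$,
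$$m_{u-V_{\te'}}(t/2)\le\{\te'\}^n-\{\zeta\}^n+C\int_{\{\psi_Z\le-L/6\}}\tilde\om^n.$$
The integral is $O(e^{-L/C})$, hence $O(s^b)$. By \S\ref{subv}, $\alpha^{\nu(\alpha,Z)+1}$ vanishes on a resolution of each component of $E$. Hence
$$\{\te'\}^n-\{\zeta\}^n=sE\cdot\sum_{j=0}^{n-1}(\alpha+s\{\om\})^j(\alpha+s\{\tilde\om\})^{n-1-j}=O(s^b).$$

Let $K$ be the set in the statement. On $K$ we have $u\le-3t<V_{\te'}-t$. So $\Ca^t_{\te'_{\min}}(K)=O(s^b)$ by Lemma \ref{char}. Finally, let $v$ be $\te$-psh with $V_\te-t\le v\le V_\te$. Then $v$ is $\te'$-psh and $v>V_{\te'}-3t$ on $K$. Hence $\Ca^t_{\tmin}(K)\le\Ca^{3t}_{\te'_{\min}}(K)=O(s^b)$.
\end{proof}

\begin{proof}[Proof of Theorem D]
The class $\alpha$ is nef by Demailly's regularization theorem \cite{De1}. Apply Theorem \ref{compcap} with $t=1+N\sup|V_\te|$ and $U=-t$, and return to $t=1$ by \eqref{scale}. For the optimality, apply Lemma \ref{tube} with the same $t$ to a subvariety computing $\kappa(\alpha)$, and let $L\to\infty$.
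\end{proof}

\section{Stability of energy classes}\label{stab}
\subsection{The exact range}
\begin{thm}\label{exact}
Let $\alpha=\{\te\}$ be a big class which is not K\"ahler, let $\om\ge\te$ be a K\"ahler form, and let $p,q>0$. The following are equivalent:
\begin{itemize}
\item[(i)] $\cE^p(X,\te)\subset\cE^q(X,\om)$;
\item[(ii)] $\alpha$ is nef, $V_\te\in\cE^q(X,\om)$, and $q<p/\kappa(\alpha)$.
\end{itemize}
The implication (ii)$\Rightarrow$(i) also holds when $\alpha$ is K\"ahler.
\end{thm}

\begin{proof}
Assume (ii). Choose $\e>0$ with $q<p(1-\e)/\kappa(\alpha)$, and let $N$ be given by Theorem \ref{compcap}. By Lemma \ref{char} and \eqref{scale}, the function $F=NV_\te$ satisfies the hypothesis of Lemma \ref{env} for the form $\om$ and the exponent $q$. So there is $U\in\cE^q(X,\om)$ with $U\le NV_\te$.

Let $\f\in\cE^p(X,\te)$ with $\f\le0$. Since $U\le V_\te$,
$$\{\f<-2t\}\subset\{U<-t\}\cup K_t,\qquad K_t=\{\f-V_\te<-t\}\cap\{U\ge-t\}.$$
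Lemma \ref{char} gives $\Ca^t_{\tmin}(K_t)=O(t^{-p})$. By Theorem \ref{compcap},
$$\Ca^t_\om(K_t)=O\big(t^{-p(1-\e)/\kappa(\alpha)}\big).$$
Lemma \ref{char}, applied to $U$ and then to $\f$, shows that $\f\in\cE^q(X,\om)$.

Assume (i). Then $V_\te\in\cE^q(X,\om)$. So $V_\te$ has zero Lelong numbers \cite[Corollary 1.8]{GZ}, and $\alpha$ is nef \cite{De1}. Let $Z$ compute $\kappa(\alpha)$, and take $a,b$ as in Lemma \ref{tube}. Then $b/a=\kappa(\alpha)>1$. It suffices to find $\f\in\cE^p(X,\te)$ which is not in $\cE^{pa/b}(X,\om)$.

For $k\ge1$ put $L_k=2^{k(1+p/b)}k^{1/a}$. Choose a continuous increasing function $G:[0,\infty)\to[0,\infty)$ with $G(L_k)=2^k$. Set
$$g=-G(-\psi_Z),\qquad F=\min(g-V_\te,0).$$
Suppose $F<-2^k$ at a point outside $Z$, where $k\ge1$. Then $-2^{j+1}\le g<-2^j$ for some $j\ge k$. So the point lies in
$$K_j=\{\psi_Z\le-L_j\}\cap\{V_\te\ge-2^{j+1}\}.$$
By Lemma \ref{tube}, $\Ca^{2^{j+1}}_{\tmin}(K_j)\le C2^{-jp}j^{-b/a}$. Since $b>a$,
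$$\sum_{k\ge1}2^{kp}\Ca^{2^k}_{\tmin}(F<-2^k)\le C\sum_{k\ge1}2^{kp}\sum_{j\ge k}2^{-jp}j^{-b/a}<+\infty.$$
Lemma \ref{env} yields $\f\in\cE^p(X,\te)$ with $\f\le g$ q.e. The first estimate of Lemma \ref{tube} now gives
$$\Ca_\om^{2^{k-1}}(\f<-2^{k-1})\ge\Ca_\om^{2^{k-1}}(\psi_Z\le-L_k)\ge\frac{2^{-kpa/b}}{Ck}.$$
The harmonic series diverges, so $\f\notin\cE^{pa/b}(X,\om)$ by Lemma \ref{char}.
\end{proof}

\begin{proof}[Proof of Theorem B]
Choose $\te_1\in\alpha$ and $\te_2\in\beta$ whose sum $\om_0$ is a K\"ahler form. Take a K\"ahler form $\om\ge\te_1,\te_2$. For non-positive $\te_i$-psh functions $\f_i$ we have
$$\{\f_i<-t\}\subset\{\f_1+\f_2<-t\}\subset\{\f_1<-t/2\}\cup\{\f_2<-t/2\}.$$
By Lemma \ref{char}, $\f_1+\f_2\in\cE^q(X,\om_0)$ if and only if both $\f_i$ lie in $\cE^q(X,\om)$. So \eqref{star} is equivalent to the two inclusions $\cE^p(X,\te_i)\subset\cE^q(X,\om)$. Likewise, the condition on $T_{\min}+S_{\min}$ means that both $V_{\te_i}$ lie in $\cE^q(X,\om)$. Theorem \ref{exact} concludes the proof.
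\end{proof}

For a modification $\pi:X\to Y$ and $\alpha=\pi^\star\{\om_Y\}$ we have $\nu(\alpha,Z)=\dim\pi(Z)$ and $\cE^p(X,\pi^\star\om_Y)=\pi^\star\cE^p(Y,\om_Y)$. This gives the formula stated after Theorem B.

If $\pi$ is the blow-up of a point, then $\kappa(\alpha)=n$. Taking $\beta$ K\"ahler shows that part 2) of Theorem A fails for $q=p/n$. Taking $f=\pi^{-1}$, with K\"ahler forms on both sides, shows that part 1) fails too. The proof of Theorem A is now complete.

\subsection{A counterexample}
We need the following growth estimate, which is closely related to the integrability results of \cite{DGL}.

\begin{lem}\label{ball}
If $\f\in\cE^q(X,\om)$, there is $C>0$ such that
$$\sup_{B(x,e^{-\ell})}\f\ge-C\ell^{n/(n+q)}$$
for all $x\in X$ and all large $\ell$.
\end{lem}

\begin{proof}
Let $\chi$ be a cut-off function in a chart about $x$, and let $c>0$ be small. Testing with $\max(c\chi\log|z-x|,-2c\ell)$ shows that $\Ca^\ell_\om(B(x,e^{-\ell}))\ge c^n$. If $\f<-t$ on this ball, with $t\ge1$, then \eqref{scale} and Lemma \ref{char} give $c^n\min(1,t/\ell)^n\le Ct^{-q}$. The estimate follows.
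\end{proof}

\begin{proof}[Proof of Proposition C]
For $g\in GL_4(\R)$, consider the lattice $\Lambda_g=g\mathbb Z^4\subset\mathbb C^2$ and the torus $A_g=\mathbb C^2/\Lambda_g$. Put
$$\om_0=dd^c|z|^2,\qquad e_g=\Big(\int_{A_g}\om_0^2\Big)^{1/2},\qquad\om_g=\om_0+e_g\,\om_{FS}\quad\text{on }A_g\times\mathbb P^1,$$
where $\om_{FS}$ has mass $1$. Let $\pi:X_g\to A_g\times\mathbb P^1$ be the blow-up of the point $o=(0,0)$, with exceptional divisor $E$. Set $\alpha_g=\pi^\star\{\om_g\}-e_g\{E\}$. We choose $g$ by a Baire category argument.

\emph{The class $\alpha_g$ is nef and big outside a meagre set of parameters.} For $g$ outside a countable union of proper algebraic subsets, $A_g$ carries no non-zero integral $(1,1)$-class, and hence no curve. The only curve on the blow-up of $A_g$ at $0$ is then the exceptional curve $E_0$. By \cite{DP}, the class $\{\om_0\}-c\{E_0\}$ is K\"ahler for $0<c<e_g$. So there is an $\om_0$-psh function $u_1$, smooth off $0$, with $u_1=c\log|z|+O(1)$ near $0$. The function
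$$\max\Big(u_1(z),\ c\log\frac{|\zeta|}{\sqrt{1+|\zeta|^2}}\Big)$$
on $A_g\times\mathbb P^1$ yields a positive current with bounded potentials in $\pi^\star\{\om_g\}-c\{E\}$. Letting $c\to e_g$ shows that $\alpha_g$ is nef. It is big by \cite{DP}, since $\alpha_g^3=2e_g^3>0$.

\emph{The class $\alpha_g$ is not nef on a dense set of parameters.} Let $\mathcal D$ be the set of $g$ for which $\{\om_0\}$ is a rational class on $A_g$ and $e_g$ is irrational. The map $g\mapsto g^\star\om_0$ is open, and $e_g^2$ is twice the absolute value of the Pfaffian of $g^\star\om_0$. Rational $2$-forms for which this number is not a square are dense, so $\mathcal D$ is dense.

Seshadri constants of ample line bundles on abelian surfaces are rational, by a theorem of Bauer and Szemberg \cite[Appendix]{Ba}. For $g\in\mathcal D$, the Seshadri constant of $\{\om_0\}$ is therefore strictly less than its upper bound $e_g$. So there is an irreducible curve $\Gamma\ni0$ with $\{\om_0\}\cdot\Gamma<e_g\operatorname{mult}_0\Gamma$. The class $\alpha_g$ is negative on the strict transform of $\Gamma\times\{0\}$. By \cite{De1}, every positive current in $\alpha_g$ has positive Lelong numbers along this curve.

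\emph{Conclusion.} Let $r_g$ be one third of the length of a shortest non-zero vector of $\Lambda_g$. For an integer $N\ge1$, let $\mathcal F_N$ be the set of $g$ for which there is an $\om_g$-psh function $u\le0$, with Lelong number at least $e_g$ at $o$, such that
$$\sup_{\bar B((z,0),e^{-\ell})}u\ge-\ell^{1-1/N}\qquad\text{whenever }\ell\ge N\text{ and }\dist(z,\Lambda_g)>r_g.$$
Here $u$ is viewed as a periodic function on $\mathbb C^2\times\mathbb P^1$.

The set $\mathcal F_N$ is closed. Indeed, if $g_j\to g$, the lower bounds ensure that a subsequence of the corresponding $u_j$ converges in $L^1_{\rm loc}$. The limit is $\Lambda_g$-periodic. Lelong numbers and suprema over closed balls are upper semicontinuous under this convergence.

The set $\mathcal F_N$ does not meet $\mathcal D$. Indeed, such a function $u$ defines a positive current in $\alpha_g$, with zero Lelong number at the points $(z,0)$ above. But the compact curve $\Gamma$ cannot lie in the closed ball of radius $r_g$ about $0$.

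So each $\mathcal F_N$ is nowhere dense. By Baire's theorem there is $g\notin\bigcup_N\mathcal F_N$ for which $\alpha_g$ is nef and big. Suppose that $T_{\min}+\om\in\cE^q(X_g,\alpha_g+\{\om\})$ for some $q>0$ and some K\"ahler form $\om$. The class $\alpha_g+\{\om\}$ is K\"ahler, so Lemma \ref{ball} applies to the potential of $T_{\min}$. A non-positive potential $u$ of $\pi_\star T_{\min}$ then shows that $g\in\mathcal F_N$ for large $N$. This is a contradiction.
\end{proof}

\end{document}
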